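\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\Om}{\Omega}
\newcommand{\wOm}{\widetilde{\Omega}}
\newcommand{\cH}{\check H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Tiling spaces, Denjoy laminations and codimension one embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $d\geqslant2$ we determine, up to homeomorphism, the $d$-dimensional matchbox manifolds with contractible leaves that embed in a $(d+1)$-manifold. They are exactly the spaces obtained by splitting open leaves of a totally irrational linear foliation of the $(d+1)$-torus, together with their free quotients by $-1$. No dynamics, smoothness, tameness or minimality is assumed. This extends the theorems of Clark and Hunton from codimension one expanding attractors to arbitrary embeddings, and answers their converse question for $d\geqslant2$. The space of an aperiodic repetitive tiling embeds in codimension one if and only if it is homeomorphic to a projection tiling space whose window is a finite union of intervals. It is homeomorphic to a codimension one expanding attractor if and only if it embeds and is homeomorphic to a substitution tiling space.
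\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the laminations of dimension at least two, with contractible leaves and totally disconnected transversals, that can be placed in a manifold of one dimension higher. Two families of examples provide the motivation: \emph{expanding attractors} and \emph{spaces of aperiodic tilings}.

A hyperbolic attractor is expanding if its topological dimension $d$ equals that of its unstable manifolds. By the work of Williams \cite{W} it is locally the product of a $d$-disc and a Cantor set. The same is true of the tiling space $\Om_P$ of an aperiodic, repetitive tiling $P$ of $\R^d$. Both are examples of \emph{matchbox manifolds}, that is, continua which are locally the product of $\R^d$ and a totally disconnected space. In both cases the path components, or \emph{leaves}, are copies of $\R^d$.

Clark and Hunton \cite[Theorems 1.1 and 1.2]{CH} related the two families in codimension one. They showed that an orientable $d$-dimensional expanding attractor in a $(d+1)$-manifold has the shape of a finitely punctured torus $\TT^{d+1}$, and that an unorientable one has the shape of a space doubly covered by such a punctured torus. They also showed that an orientable one is homeomorphic to a tiling space, arising from a substitution if $d=1$ and from a projection if $d\geqslant2$. They then considered the converse question of which tiling spaces occur. For $d=1$ they found an obstruction to all embeddings in surfaces. For $d\geqslant2$ their arguments rest on Plykin's analysis \cite{Pl} of the basin of attraction, so they need the ambient diffeomorphism and say nothing about other embeddings.

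We show that for $d\geqslant2$ the diffeomorphism is unnecessary: the embedding alone forces the structure. Throughout, manifolds are topological manifolds, and embeddings may be wild.

\subsection{Main results}

The model spaces are the \emph{Denjoy laminations} of Definition \ref{denjoy}. An orientable one is obtained from a linear foliation of $\TT^{d+1}$ by dense copies of $\R^d$, by replacing each of countably many leaves with a compact, totally disconnected stack of parallel leaves. An unorientable one is the quotient of an orientable one by a free involution induced by $x\mapsto-x$.

\begin{theorem}\label{main}
Let $\Om$ be a matchbox manifold of dimension $d\geqslant2$ with contractible leaves. Then $\Om$ embeds in a $(d+1)$-manifold if and only if it is homeomorphic to a Denjoy lamination.
\end{theorem}

The shape of $\Om$ can be read off from this. Recall that a space is \emph{stable} if it is shape equivalent to a finite polyhedron.

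\begin{cor}\label{shape}
Let $\Om$ be as in Theorem \ref{main}, and suppose that it embeds in a $(d+1)$-manifold. Then $\Om$ is stable if and only if $\cH^d(\Om;\Z/2)$ is finite. In that case it is shape equivalent either to $\TT^{d+1}$ with finitely many points removed, or to $(\TT^{d+1}\setminus\Theta)/\pm1$, where $\Theta=-\Theta$ is a finite set containing the $2^{d+1}$ fixed points of $-1$.
\end{cor}

An expanding attractor is the inverse limit of a self-map of a compact branched manifold \cite{W}, so its mod 2 cohomology is finite. Thus \cite[Theorem 1.1]{CH} for $d\geqslant2$ is a special case of the corollary.

Our second set of results concerns the converse question. The first of them describes all the tiling spaces that embed.

\begin{theorem}\label{tilings}
Let $P$ be an aperiodic, repetitive tiling of $\R^d$, $d\geqslant2$. Then $\Om_P$ embeds in a $(d+1)$-manifold if and only if it is homeomorphic to the space of a projection tiling of internal dimension one whose window is a finite union of intervals. For every embedding in a $(d+1)$-manifold $M$, the restriction
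$$H^1(M;\Z)\longrightarrow\cH^1(\Om_P;\Z)\cong\Z^{d+1}$$
is onto. In particular, $\Om_P$ never embeds in $\R^{d+1}$ or $S^{d+1}$.
\end{theorem}

For example, the Penrose tiling space has $\cH^1\cong\Z^5$ \cite{AP}. It is shown in \cite{CH} that it is not a codimension one attractor, and we now see that it embeds in no 3-manifold at all.

The next result picks out the attractors. Here $\Lambda(\Gamma,S)$ is the Denjoy lamination given by a subgroup $\Gamma\subset\R$ of rank $d+1$ and a $\Gamma$-invariant set $S\subset\R$, which labels the leaves that are split in two.

\begin{theorem}\label{attractors}
For $P$ as in Theorem \ref{tilings}, the following are equivalent.
\begin{enumerate}
\item $\Om_P$ is homeomorphic to a codimension one expanding attractor.
\item $\Om_P$ embeds in a $(d+1)$-manifold and is homeomorphic to a substitution tiling space.
\item $\Om_P$ is homeomorphic to some $\Lambda(\Gamma,S)$ with $S/\Gamma$ finite and $S$ contained in a real number field of degree $d+1$.
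\end{enumerate}
\end{theorem}

Hence the substitution description of oriented attractors, given in \cite{CH} for $d=1$, holds in every dimension. The implications $(1)\Leftrightarrow(3)\Rightarrow(2)$ could also be assembled from \cite{Pl} and the recent work of Harriss, Koivusalo and Walton \cite{HKW}. The new point is that (2) implies the other two.

For $d=1$ the answer is different. Holton and Martensen \cite{HM} describe the tiling spaces with finitely many asymptotic composants that embed in surfaces in terms of interval exchanges. In higher dimensions, the closest results we know of besides \cite{CH,Pl} concern foliations and tame laminations. A closed manifold with a codimension one foliation by Euclidean spaces is a torus (Rosenberg \cite{Ro}, Imanishi \cite{Im}; see also \cite{Z}). So is a closed 3-manifold with an essential lamination by planes (Gabai; see \cite[Proposition 4.2]{Li}, and compare \cite[Section 7]{MZ}). Prajs \cite{Pr} and Clark and Fokkink \cite{ClF} exclude homogeneous examples such as solenoids from codimension one. Hurder \cite{Hu} discusses the general problem of realising matchbox manifolds in foliations.

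Our proof has two parts. The first finds the holonomy, and uses only that the leaves are simply connected with one end. Its final step follows the classical treatment of foliations without holonomy \cite{Im}, and its use of ends has a parallel in the study of groups of piecewise continuous maps \cite{Co}. The second part recovers the space from its holonomy, a problem studied for other classes of matchbox manifolds in \cite{CHL}. Here we approximate by homeomorphisms locally and then glue, as in the proof of Perelman's stability theorem \cite{Ka}.

Section 2 introduces the models and the results we quote. Sections 3 and 4 contain the two parts of the proof of Theorem \ref{main}, and Section 5 treats tilings and attractors.

\section{Matchbox manifolds and Denjoy laminations}

\subsection{Boxes, leaves and holonomy}

A \emph{matchbox manifold} of dimension $d$ is a compact, connected, metrisable space $\Om$ covered by \emph{boxes}. These are open embeddings $\varphi\colon\R^d\times T\to\Om$ with $T$ compact and totally disconnected. We call $T$ the \emph{transversal} of the box and the sets $\varphi(\R^d\times\{t\})$ its \emph{plaques}. A point of $T$ is said to lie on the leaf containing its plaque. Each leaf carries the manifold topology generated by open subsets of plaques. We call $\Om$ \emph{minimal} if every leaf is dense.

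A change of boxes induces a local homeomorphism of transversals. Composing these along a path gives a holonomy germ, which depends only on the homotopy class of the path in its leaf \cite[Chapter 11]{CC}. Our leaves are simply connected, so there is exactly one holonomy germ between any two transversal points on the same leaf. A map between subsets of transversals is a \emph{holonomy map} if near each point it is the restriction of such a germ. We shall often use the following fact.
\begin{equation}\label{H}
\text{Two holonomy maps that agree at a point agree near that point.}
\end{equation}

\subsection{Denjoy laminations}

\begin{definition}\label{denjoy}
\emph{Denjoy data} $(G,C,\pi)$ of rank $d+1\geqslant2$ consist of
\begin{enumerate}
\item a subgroup $\Gamma\cong\Z^{d+1}$ of $\R$, and a group $G$ which is either $\Gamma$ or $\Gamma\rtimes\{\pm1\}$, acting on $\R$ by $t\mapsto\pm t+\gamma$;
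\item a closed, nowhere dense subset $C$ of a second copy $\hat\R$ of the line, with a free action of $G$ on $C$ by monotone homeomorphisms;
\item a continuous, non-decreasing, equivariant surjection $\pi\colon C\to\R$.
\end{enumerate}
Put $E=\R^d$ and choose a homomorphism $\gamma\mapsto\gamma^\sharp\in E$ such that $\gamma\mapsto(\gamma^\sharp,\gamma)$ embeds $\Gamma$ as a lattice in $E\times\R$. Let $G$ act on $E$ by $e\mapsto\pm e+\gamma^\sharp$. The \emph{Denjoy lamination} of the data is
$$\Lambda=(E\times C)/G.$$
It is \emph{orientable} if $G=\Gamma$.
\end{definition}

The map $\pi$ is proper, so the action on $E\times C$ is proper and cocompact, as well as free. The actions given by two choices of $\sharp$ are conjugate by a map $(e,c)\mapsto(Ae+\pi(c)w,c)$ with $A$ linear and $w\in E$. So $\Lambda$ depends only on the data.

A \emph{gap} is a component of $\hat\R\setminus C$. Its two ends have the same image under $\pi$. We write $k\in\{1,2,\dots,\infty\}$ for the number of $G$-orbits of gaps.

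The lamination is minimal exactly when every fibre of $\pi$ has at most two points. In that case $C$ is the line with each point of a non-empty, countable, invariant set $S$ doubled. If also $G=\Gamma$, then any such $S$ can occur and $k=|S/\Gamma|$. We then write $\Lambda=\Lambda(\Gamma,S)$.

\begin{prop}\label{model}
Let $\Lambda$ be a Denjoy lamination of dimension $d\geqslant2$.
\begin{enumerate}
\item $\Lambda$ is a matchbox manifold with leaves $\R^d$. It embeds in a closed $(d+1)$-manifold, which may be taken to be $\TT^{d+1}$ if $\Lambda$ is orientable.
\item If $k$ is finite, then $\Lambda$ has the shape of $\TT^{d+1}$ less $k$ points in the orientable case, and otherwise that of $(\TT^{d+1}\setminus\Theta)/\pm1$ with $\Theta$ as in Corollary \ref{shape}. If $k=\infty$, then $\cH^d(\Lambda;\Z/2)$ is infinite.
\item If $\Lambda$ is orientable, the covering $E\times C\to\Lambda$ induces an isomorphism $\Hom(\Gamma,\Z)\to\cH^1(\Lambda;\Z)$. Otherwise $\cH^1(\Lambda;\Q)=0$.
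\end{enumerate}
\end{prop}

\begin{proof}
Extend the action on $C$ affinely over the gaps, and let $N=(E\times\hat\R)/G$. We first identify $N$.

Take a primitive element $\gamma_0>0$ of $\Gamma$ and choose $\sharp$ with $\gamma_0^\sharp=0$. Let $\chi_0\colon\hat\R\to\R$ be an increasing homeomorphism commuting with $\gamma_0$. The group $G/\langle\gamma_0\rangle$ acts properly and cocompactly on $E$. So there is a compactly supported continuous function $\beta\geqslant0$ whose translates sum to 1. Put
$$\chi(e,y)=\sum_{g\in G/\langle\gamma_0\rangle}\beta(ge)\,g^{-1}\chi_0(gy).$$
This is equivariant, and for fixed $e$ it is an increasing homeomorphism in $y$. Thus $(e,y)\mapsto(e,\chi(e,y))$ identifies $N$ with $\TT^{d+1}$ or $\TT^{d+1}/\pm1$.

The complement of $\Lambda$ in $N$ has one component for each orbit of gaps $I$. If $I$ has trivial stabiliser, the component is $E\times I\cong\R^{d+1}$. Otherwise $I$ is preserved by a single reflection, and the component is $\R^{d+1}/\pm1$. Every singular point of $N$ lies in a component of the second kind, since $G$ acts freely on $C$.

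List the components. Let $N_j$ be obtained from $N$ by deleting the open ball of radius $j$ about the origin from each of the first $\min(j,k)$ of them. For large $j$ this is a compact, connected manifold with boundary, and $\Lambda=\bigcap_jN_j$. Hence $\Lambda$ is connected and embeds in the double of $N_j$. Its leaves are copies of $E$, because the action on $C$ is free. This proves (1).

If $k$ is finite, then for large $j$ each $N_j$ is a deformation retract of $N$ less the $k$ origins. The inclusions $N_{j+1}\subset N_j$ are then homotopy equivalences, which gives the shape. If $k=\infty$, the middle term of the exact sequence
$$\cH^d(\Lambda;\Z/2)\to H_c^{d+1}(N\setminus\Lambda;\Z/2)\to H^{d+1}(N;\Z/2)$$
is infinite and the last term is finite. This proves (2).

Finally, deleting balls from $\TT^{d+1}$ does not change $H^1$ when $d\geqslant2$, and the involution acts on $H^1$ as $-1$. Passing to the limit over $j$ gives (3).
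\end{proof}

\subsection{Some controlled topology}

A map $f\colon X\to Y$ to a metric space is a \emph{$\delta$-equivalence} if it has a homotopy inverse $\kappa$ with the following property. There are homotopies $f\kappa\simeq1$ and $\kappa f\simeq1$ such that the tracks of the first, and the $f$-images of the tracks of the second, have diameter less than $\delta$.

\begin{theorem}\label{alpha}
For each $d\geqslant2$ and $\eps>0$ there is $\delta>0$ such that every $\delta$-equivalence from a closed $d$-manifold to the round sphere $S^d$ is $\eps$-close to a homeomorphism.
\end{theorem}

This is a case of the $\alpha$-approximation theorem. It is due to Chapman and Ferry \cite{CF} for $d\geqslant5$, to Ferry and Weinberger \cite{FW} for $d=4$, and to Jakobsche \cite{J1,J2} for $d=2,3$, given the Poincar\'e conjecture.

We also use that a $d$-manifold properly homotopy equivalent to $\R^d$ is homeomorphic to $\R^d$. For $d\geqslant3$ this is the characterisation of Euclidean space as the only contractible open manifold that is simply connected at infinity; see \cite{Gu} for its history in each dimension.

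\begin{theorem}[{Edwards and Kirby \cite[Theorem 5.1]{EK}}]\label{EK}
Let $A\subset\R^d$ be compact, $O$ an open neighbourhood of $A$, and $\eps>0$. There is $\delta>0$ such that to each embedding $u\colon O\to\R^d$ within $\delta$ of the inclusion one can assign a homeomorphism $\bar u$ of $\R^d$, within $\eps$ of the identity and equal to $u$ on $A$. The assignment is continuous for the compact-open topologies.
\end{theorem}

Fix $\theta>0$. One $\delta$ serves for all compact sets $A$ in a ball of radius 6, when $O$ is the open $\theta$-neighbourhood of $A$. Indeed, we may enlarge $A$ to a union of cubes from a fixed fine grid, and this leaves finitely many cases.

\begin{theorem}[{Siebenmann \cite[Section 6]{Si}}]\label{union}
Let $D\colon X\to C$ be a map of locally compact metrisable spaces that is locally a product projection with fibre $\R^d$. Every compact subset of a fibre $D^{-1}(c)$ has a \emph{product neighbourhood}. That is, it has an open neighbourhood $U$ in the fibre for which there are a neighbourhood $T$ of $c$ and an open embedding $U\times T\to X$ over $T$ that restricts to the inclusion on $U\times\{c\}$.
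\end{theorem}

\section{The holonomy in codimension one}

In this section $\Om$ is a $d$-dimensional matchbox manifold contained in a $(d+1)$-manifold $M$. We assume that its leaves are simply connected and non-compact, with one end. Contractible leaves of dimension $d\geqslant2$ have these properties, by Poincar\'e duality. Our goal is the following.

\begin{prop}\label{transverse}
There are Denjoy data $(G,C,\pi)$ of some rank $m+1\geqslant2$, in which $C$ is a disjoint union of transversals of boxes of $\Om$, such that $G$ acts on $C$ by holonomy maps and the points of $C$ on each leaf form exactly one $G$-orbit.
\end{prop}

\subsection{Ordering the plaques}

Suppose that a $d$-manifold $\Pi$ is a closed subset of an open set $W\subset M$. The duality $H_1(W,W\setminus\Pi;\Z/2)\cong H^d_c(\Pi;\Z/2)$ gives each path in $W$ with ends off $\Pi$ a mod 2 intersection number with $\Pi$. This number depends only on the part of $\Pi$ near the path. No tameness is needed for this.

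\begin{lemma}\label{order}
Each point of $\Om$ has arbitrarily small open neighbourhoods $W\subset M$ with the following structure. The set $W\cap\Om$ lies in a box with plaques $P_t$, $t\in T$. There are a linear order on $T$ inducing its topology, and a locally constant function
$$\sigma\colon\{(y,t)\in W\times T: y\notin P_t\}\to\{0,1\},$$
such that
\begin{enumerate}
\item a path in $W$ from $y$ to $y'$ has intersection number $\sigma(y,t)+\sigma(y',t)$ with $P_t$, modulo $2$;
\item $\sigma(y,t)$ is non-increasing in $t$, and for $y\in P_s$ it equals $1$ exactly when $t<s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the point be $\varphi(0,t_0)$. Choose an open neighbourhood $W'\cong\R^{d+1}$ of it that meets $\Om$ only inside the box. Shrinking $T$, choose an open ball $\Delta$ about 0 with $\varphi(\bar\Delta\times T)\subset W'$. Let $\Pi_t$ be the component of $W'\cap\varphi(\R^d\times\{t\})$ that contains $\varphi(\bar\Delta\times\{t\})$. It is a connected $d$-manifold, closed in $W'$. By Alexander duality it separates $W'$ into two sides and is the frontier of each.

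Take a connected open neighbourhood $W''\subset W'$ of our point with $W''\cap\Om\subset\varphi(\Delta\times T)$. Choose $a,b\in W''$ on opposite sides of $\Pi_{t_0}$. The intersection number of a path $\alpha$ in $W''$ with $\Pi_t$ is the mod 2 degree of
$$\partial(\bar\Delta\times[0,1])\to\R^{d+1}\setminus\{0\},\qquad(x,s)\mapsto\varphi(x,t)-\alpha(s).$$
It is therefore unchanged by small changes of $t$ and $\alpha$. Shrinking $T$ again, we may suppose that every $\Pi_t$ separates $a$ from $b$. Call its sides $U_t^-\ni a$ and $U_t^+\ni b$.

Choose $W\subset W''$ with $W\cap\Om\subset\varphi(\Delta\times T)$, and let $P_t=\varphi(\Delta\times\{t\})$. Put $\sigma(y,t)=1$ if $y\in U_t^+$, and $\sigma(y,t)=0$ if $y\in U_t^-$. Then $\sigma$ is locally constant and satisfies (1).

For $s\ne t$, the connected set $\Pi_s$ lies on one side of $\Pi_t$. If $\Pi_s\subset U_t^-$, then $U_t^+\cup\Pi_t$ is connected, misses $\Pi_s$ and contains $b$, so it lies in $U_s^+$. Symmetrically, $\Pi_t\subset U_s^+$ implies $U_s^-\cup\Pi_s\subset U_t^-$. The sets $U_t^-$ are therefore strictly nested. Ordering $T$ by their inclusion gives (2). The sets $\{s:s<t\}$ and $\{s:s>t\}$ are open, so by compactness the order induces the topology.
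\end{proof}

Consider two such charts around $z\in\Om$, with transition $h$ between their transversals. On a small connected neighbourhood $U$ of $z$ in $M$, the plaques $P_t$ and $P'_{h(t)}$ coincide for $t$ near the coordinate of $z$. By (1), the sum $\sigma(y,t)+\sigma'(y,h(t))\in\Z/2$ is independent of $y\in U\setminus P_t$. Since $\Om$ has dimension $d$, we can evaluate it at a point $y\notin\Om$, and so it is locally constant in $t$. Call it the \emph{sign} of the transition. By (2), $h$ is locally increasing where the sign is 0 and locally decreasing where it is 1.

The signs form a cocycle, and so define a double cover $\Om'\to\Om$. Replacing $\sigma$ by $1-\sigma$ and reversing the order changes the sign. Hence $\Om'$ has an atlas of boxes with ordered transversals and increasing transitions, and its deck transformation $\tau$ reverses the orders. If the cover is trivial, we call $\Om$ \emph{co-orientable}; then $\Om$ itself has such an atlas.

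Until the end of the proof of Lemma \ref{extend} we use only the existence of such an atlas. So we replace $\Om$ by $\Om'$ if the latter is connected. The leaves of $\Om'$ are copies of those of $\Om$.

\begin{lemma}\label{identity}
A strictly increasing holonomy map of a compact interval of an ordered transversal into itself is the identity.
\end{lemma}

\begin{proof}
If $g(x)\neq x$, the sequence $g^n(x)$ is strictly monotone and converges to a fixed point. This contradicts (\ref{H}).
\end{proof}

\subsection{Closing up a transversal}

Choose finitely many boxes $\varphi_i\colon\R^d\times T_i\to\Om$ from the atlas such that the sets $\varphi_i(\Delta\times T_i)$ cover $\Om$, where $\Delta$ is the open unit ball. Order $T=\bigsqcup T_i$ by concatenation, and put $\bar P_t=\varphi_i(\bar\Delta\times\{t\})$ for $t\in T_i$.

By compactness there is a finite set $\Sigma$ of holonomy maps between clopen subsets of $T$ such that, whenever $\bar P_s$ meets $\bar P_t$, we have $t=g(s)$ for some $g\in\Sigma$. After subdividing, we may assume that each $g\in\Sigma$ is an increasing bijection between clopen intervals. We also close $\Sigma$ under inverses.

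For a leaf $L$, let $T(L)$ be the graph whose vertices are the points of $T$ on $L$, with an edge from $t$ to $g(t)$ for each $g\in\Sigma$ defined at $t$. The sets $\bar P_t$, $t\in T(L)$, form a locally finite cover of $L$ by continua. So $T(L)$ is infinite and connected. It also has one end, in the sense that
\begin{equation}\label{oneend}
\text{deleting finitely many vertices of $T(L)$ leaves a cofinite component.}
\end{equation}
Indeed, deleting the corresponding sets $\bar P_t$ from $L$ leaves a component with compact complement. This contains all but finitely many of the other $\bar P_t$, and paths in it give edge paths that avoid the deleted vertices.

Fix a minimal non-empty closed union of leaves $\Om_0\subset\Om$, and let $T_0$ be the set of points of $T$ on it. The set $T_0$ is compact and infinite. Its non-isolated points form a closed set invariant under holonomy, so by minimality $T_0$ is a Cantor set.

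A \emph{block} is an interval $[u,v]\subset T$ with $u<v$ and $[u,v]\cap T_0=\{u,v\}$. There are infinitely many blocks, and they are pairwise disjoint. A clopen set is a finite union of intervals, so it contains all but finitely many of the blocks that it meets.

\begin{lemma}\label{blocks}
There is a collection of \emph{good} blocks, comprising all but finitely many blocks and partitioned into infinite \emph{families}, with the following properties.
\begin{enumerate}
\item Any two blocks of a family are related by a unique increasing holonomy bijection. For $x$ in a good block, let $[x]$ be the set of its copies under these bijections.
\item If $x$ lies in a good block and on the leaf $L$, then $[x]$ is cofinite in $T(L)$.
\item If $x$ and $y$ lie in good blocks and on the same leaf, then $y\in[x]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a block \emph{thin} if it is contained in the domain of every $g\in\Sigma$ whose domain it meets. All but finitely many blocks are thin.

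Let $L$ be a leaf containing the left end of a block. Holonomy is increasing and preserves $T_0$, so every vertex of $T(L)$ is either $\max T_0$ or the left end $u$ of a block $B_u$. Delete the vertices that are not left ends of thin blocks, and let $L_\infty$ be the cofinite component given by (\ref{oneend}). The blocks $B_u$ with $u\in L_\infty$ are declared good, and they form one family. Only finitely many leaves contain a deleted vertex, so all but finitely many blocks are good.

An edge path in $L_\infty$ from $u$ to $u'$ gives a word in $\Sigma$ that maps $B_u$ onto $B_{u'}$. Uniqueness follows from Lemma \ref{identity}. This proves (1).

For (2), write $[x]=\{x_u:u\in L_\infty\}$ with $x_u\in B_u$. For all but finitely many $u$, every neighbour of $u$ lies in $L_\infty$. Take such a $u$, and suppose $g\in\Sigma$ is defined at $x_u$. Then $g$ is defined on $B_u$, and $g(x_u)=x_{g(u)}$. Thus only finitely many edges leave the infinite set $[x]$, and it is cofinite by (\ref{oneend}).

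In (3), the cofinite sets $[x]$ and $[y]$ meet, and so they are equal.
\end{proof}

Since a family is infinite, it contains blocks $B_1<B_2$ such that every block between them is good. The block $B_1$ is compact and totally disconnected, so it contains consecutive points $p_1<p_1'$. Let $p_2<p_2'$ be their copies in $B_2$, and let $X$ be the clopen interval $[p_1',p_2]$. Every point of $X$ lies in $T_0$ or in a good block.

\begin{lemma}\label{complete}
Every leaf meets $X$. There is a finite set $\Sigma_X$ of holonomy maps between clopen subsets of $X$ such that any two points of $X$ on the same leaf are related by a word in $\Sigma_X$.
\end{lemma}

\begin{proof}
Let $X_n$ be the clopen set of vertices within $n$ edges of $X$. By minimality and compactness, $X_n\supset T_0$ for some $n$. Then $X_n$ contains all but finitely many blocks. By Lemma \ref{blocks}(2), each leaf through $X$ has only finitely many vertices outside $X_n$.

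For $x\in X_n$, let $A(x)$ be the finite set of vertices reached from $x$ by non-trivial edge paths that lie outside $X_n$ after their first vertex. Write $\{x\}\cup A(x)=\{w_1x,\dots,w_rx\}$ for words $w_i$ in $\Sigma$. For $x'$ near $x$, the same generators $g$ are defined at $w_ix'$ as at $w_ix$, and the same ones lead into $X_n$. Every relation $gw_ix=w_jx$ persists at $x'$, by (\ref{H}). Hence $A(x')\subset\{w_1x',\dots,w_rx'\}$. By compactness, $|A(x)|$ is bounded on $X_n$.

So there is an $l$ such that $X_l$ consists of all the vertices on leaves through $X$. The union of these leaves is then open and closed in $\Om$, and so $X_l=T$. For $\Sigma_X$ take the words of length at most $2l+1$, each restricted to the points of $X$ that it maps into $X$.
\end{proof}

Let $C=\Z\times X$, ordered lexicographically. It is order-isomorphic to a closed, nowhere dense subset of a line. Put $C_0=\Z\times(X\cap T_0)$, and define blocks of $C$ relative to $C_0$ as before.

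A block of $C$ is either a copy of a good block in $X$, or a junction made of the lower part of $B_2$ followed by the upper part of $B_1$. In the second case it maps onto $B_1$ by an increasing holonomy bijection. So Lemma \ref{blocks}(3) gives:
\begin{equation}\label{star}
\parbox{0.82\textwidth}{if $x,y\in C$ lie in blocks and on the same leaf, then an increasing holonomy bijection between these blocks takes $x$ to $y$.}
\end{equation}
Collapsing each block of $C$ to a point gives a separable, connected ordered space without end points, that is, a line. We obtain a proper, non-decreasing map $\pi\colon C\to\R$ with $\pi(C_0)=\R$. We normalise it so that $\pi(n+1,x)=\pi(n,x)+1$.

\subsection{The holonomy group}

Call an increasing homeomorphism $g\colon J\to J'$ between open intervals of $\R$ \emph{admissible} if it lifts to an increasing holonomy bijection $\pi^{-1}(J)\to\pi^{-1}(J')$. Integer translations are admissible, as are inverses and composites of admissible maps.

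\begin{lemma}\label{germs}
If $x,y\in C$ lie on the same leaf, there is an admissible map defined near $\pi(x)$ whose lift takes $x$ to $y$. Two admissible maps on the same interval that agree at one point are equal, and so are their lifts.
\end{lemma}

\begin{proof}
A point lies in no block exactly when it is a limit of points of $C_0$ from both sides, and holonomy preserves this property. For such points the holonomy germ from $x$ to $y$ is the required lift. Otherwise use (\ref{star}), and extend beyond the two ends of the block by the holonomy germs at those ends.

If $g$ and $g'$ agree at $p$, then the lift of $g^{-1}g'$ is the identity on $\pi^{-1}(p)$, by Lemma \ref{identity}. By (\ref{H}) and properness, it is the identity over a neighbourhood of $p$. Thus the set where $g=g'$ is open and closed, and the lifts agree over it.
\end{proof}

\begin{lemma}\label{extend}
Every admissible germ extends to an admissible homeomorphism of $\R$.
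\end{lemma}

\begin{proof}
Call an admissible germ \emph{elementary} if its lift takes some $(n,x)$ to $(n',g(x))$ with $g\in\Sigma_X\cup\{1\}$. By Lemmas \ref{complete} and \ref{germs}, every admissible germ is a composite of elementary ones. By (\ref{H}), the admissible map that Lemma \ref{germs} provides for $x$ and $g(x)$ also serves for all $x'$ near $x$. So by compactness there is $\eps>0$ such that an elementary germ at any $p$ extends admissibly over $(p-\eps,p+\eps)$.

Every leaf of $\Om_0$ is dense in $C_0$. Hence each point of $\R$ has a neighbourhood that can be mapped admissibly into any prescribed open interval. Apply this to the intervals $(j/n,(j+1)/n)$ with $1/n<\eps/3$, which are finite in number up to integer translation, and take a Lebesgue number. We find $\delta>0$ such that every closed interval of length $\delta$ can be mapped admissibly into the interior of every interval of length $\eps$.

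Now let $g_r\cdots g_1$ be a composite of elementary germs, starting at $p$. Let $J$ be the closed interval of length $\delta$ centred at $p$. Suppose that $h=g_i\cdots g_1$ extends admissibly over $J$, as it does for $i=0$. If $h(J)$ had length at least $\eps$, there would be an admissible $f$ taking $J$ into the interior of $h(J)$. Then $fh^{-1}$ would map $h(J)$ into its own interior. It would have a fixed point without being the identity, contrary to Lemma \ref{germs}. So $h(J)$ has length less than $\eps$, and $g_{i+1}h$ also extends over $J$.

Thus every admissible germ extends a distance $\delta/2$ in each direction. By repetition and uniqueness, it extends over $\R$. The inverse germ extends too, so the extension is onto.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transverse}]
Let $\Gamma$ be the group of admissible homeomorphisms of $\R$. By Lemmas \ref{germs} and \ref{extend}, it acts freely on $\R$, with all orbits dense. Its orbits on $C$ are the sets of points on the individual leaves.

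By compactness, finitely many elements of $\Gamma$, together with the unit translation, account for all the elementary germs. The subgroup they generate has the same orbits as $\Gamma$, so it equals $\Gamma$. By H\"older's theorem \cite[Section 2.2]{Na}, a group acting freely on $\R$ with dense orbits is conjugate to a group of translations. After a change of coordinate, $\Gamma$ is therefore a finitely generated dense subgroup of $\R$. This proves the co-orientable case, with $G=\Gamma$.

In the other case we have found $C$ and $\Gamma$ for the connected cover $\Om'$. The closure of any $\Gamma$-orbit in $C$ maps onto $\R$, so it contains every point that lies in no block. Hence $\Om'$ has only one minimal set, and $\tau$ preserves it.

Start at a point of $C$ lying in no block, and apply $\tau$ followed by holonomy. This gives a decreasing bijection $\rho\colon\pi^{-1}(J)\to\pi^{-1}(J')$ covering a homeomorphism $\bar\rho\colon J\to J'$ of open intervals. For small $\gamma\in\Gamma$, the continuous function $\bar\rho(p+\gamma)-\bar\rho(p)$ takes values in the countable set $\Gamma$, so it is constant. As $\Gamma$ is dense, $\bar\rho$ is affine, with slope $-\lambda<0$ say. Since $\Gamma$ is generated by its small elements, $\lambda\Gamma\subset\Gamma$. Applying the same argument to $\bar\rho^{-1}$ gives $\lambda\Gamma=\Gamma$.

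Extend $\rho$ to $C$ by $\rho(\gamma x)=(-\lambda\gamma)\rho(x)$. This is well defined. Indeed, if $x$ and $\gamma x$ both lie over $J$, their images lie on one leaf, and so differ by an element of $\Gamma$, which can be read off in $\R$. The extension is a decreasing homeomorphism, given locally by $\tau$ followed by holonomy. Its square therefore lies in $\Gamma$, which forces $\lambda=1$ and $\rho^2=1$.

Move the origin to the fixed point of $\bar\rho$, and let $G=\langle\Gamma,\rho\rangle$. Each leaf of $\Om$ is simply connected, so it lifts to two distinct leaves of $\Om'$. These correspond to two $\Gamma$-orbits, which $\rho$ interchanges. Hence $G$ acts freely on $C$ and has the required orbits.
\end{proof}

\section{Realising as Denjoy laminations}

We now assume that the leaves of $\Om\subset M$ are contractible and that $d\geqslant2$. Let $(G,C,\pi)$ be given by Proposition \ref{transverse}, with associated space $E=\R^m$. We shall show that $m=d$ and that $\Om\cong(E\times C)/G$.

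\subsection{The leaves at large scale}

Let $\wOm$ be the set of pairs $(z,c)\in\Om\times C$ such that $c$ lies on the leaf of $z$. A holonomy map from the transversal of a box into $C$ gives a section of $\wOm\to\Om$ over that box. By (\ref{H}), any two such sections differ locally by an element of $G$. We topologise $\wOm$ by these sections, which makes it a principal $G$-bundle over $\Om$.

The projection $D\colon\wOm\to C$ is equivariant, and is locally a product projection. Its fibre $L_c$ is the leaf through $c$, with the manifold topology.

Since $G$ acts affinely on $E$, a partition of unity on $\Om$ gives a continuous equivariant map $F\colon\wOm\to E$. The map $(F,D)\colon\wOm\to E\times C$ is proper, because it is equivariant, the action on $\wOm$ is cocompact, and the action on $E\times C$ is proper. Write $F_c$ for $F|L_c$, and $B(e,r)$ for the open ball in $E$.

\begin{lemma}\label{coarse}
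There is a constant $K$ such that every $F_c$ is a $K$-equivalence. Moreover $m=d$, and every leaf is homeomorphic to $\R^d$.
\end{lemma}

\begin{proof}
We first establish two uniform properties.
\begin{enumerate}
\item[(a)] There is $R_0$ such that $F_c^{-1}B(e,R_0)\neq\emptyset$ for all $(e,c)$.
\item[(b)] For each $R$ there is $R'$ such that, for all $(e,c)$, the inclusion $F_c^{-1}B(e,R)\subset F_c^{-1}B(e,R')$ is null-homotopic.
\end{enumerate}
By cocompactness it suffices to check these for $(e,c)$ near a given $(e_0,c_0)$. Property (a) then follows from a local section of $D$.

For (b), choose a relatively compact open set $U_0\subset L_{c_0}$ containing $F_{c_0}^{-1}\bar B(e_0,R+1)$. It contracts inside some compact set $K_0\subset L_{c_0}$. Take a product neighbourhood of $K_0$, by Theorem \ref{union}. By properness, for $c$ near $c_0$ the copy of $U_0$ in $L_c$ contains $F_c^{-1}\bar B(e_0,R+1)$. Also $F$ is uniformly bounded on the nearby copies of $K_0$. This gives (b).

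Construct $\kappa\colon E\to L_c$ over the unit cubical grid, using (a) on the vertices and (b) on cells of successive dimensions. Then $F_c\kappa$ is uniformly close to the identity, and we join the two by the straight line homotopy.

The leaf $L_c$ is a $d$-dimensional ANR. So there are a polyhedron $Y$ of dimension at most $d$ and maps $i\colon L_c\to Y$ and $j\colon Y\to L_c$, with a homotopy $1\simeq ji$ whose tracks have $F_c$-diameter less than 1. Triangulate $Y$ so that the $F_cj$-image of each simplex has diameter less than 1. The maps $j$ and $\kappa F_cj$ are uniformly close when measured by $F_c$. Applying (b) over the cells of $Y\times[0,1]$ gives a homotopy between them whose tracks have uniformly bounded $F_c$-diameter. The same is then true of the composite homotopy
$$1\simeq ji\simeq\kappa F_cji\simeq\kappa F_c.$$
All the bounds depend only on $d$, $m$ and the constants in (a) and (b).

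As $F_c$ is proper, so are $\kappa$ and these homotopies. Thus $F_c$ is a proper homotopy equivalence. Compactly supported mod 2 cohomology now gives $m=d$, and $L_c\cong\R^d$ by Section 2.3.
\end{proof}

Rescaling the metric of $E$ makes $K$ as small as we please, and $G$ still acts by isometries.

\begin{lemma}\label{charts}
Let $0<\eps<1$. After a suitable rescaling, every $(e,c_0)\in E\times C$ has the following property. There are a compact open set $T\ni c_0$ and an open embedding $\psi\colon B(e,8)\times T\to\wOm$ such that
$$D\psi(x,c)=c,\qquad|F\psi(x,c)-x|<\eps,$$
and the image of $\psi$ contains $(F,D)^{-1}(B(e,7)\times T)$.
\end{lemma}

\begin{proof}
Identify $E\cup\{\infty\}$ with $S^d$ by stereographic projection centred at $e$. This map is 2-Lipschitz on $E$. So $F_{c_0}$ extends to a $2K$-equivalence from the sphere $L_{c_0}\cup\{\infty\}$ to $S^d$. By Theorem \ref{alpha}, the extension is as close as we wish to a homeomorphism once $K$ is small. How small $K$ must be does not depend on $(e,c_0)$.

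The inverse of this homeomorphism restricts to an embedding $\psi_0\colon\bar B(e,9)\to L_{c_0}$. We can arrange that $|F\psi_0(x)-x|<\eps/2$ and that $\psi_0(B(e,8))\supset F_{c_0}^{-1}\bar B(e,7)$. Carry $\psi_0$ to the nearby fibres using a product neighbourhood of its image. For small $T$, the estimate holds by continuity and the last assertion by properness.
\end{proof}

\subsection{Constructing the homeomorphism}

We shall glue these charts together in a number of stages that does not depend on the scale. This is arranged by a marker argument of the kind familiar from symbolic dynamics. Put $\nu=41^d$, and call a set $\{e\}\times T$ with $T\subset C$ compact and open a \emph{piece}.

\begin{lemma}\label{markers}
At any scale there are $G$-invariant sets $Z_1,\dots,Z_\nu\subset E\times C$, each a union of finitely many orbits of pieces, with the following properties in every $E\times\{c\}$. Each point is at distance less than $2$ from $\bigcup_jZ_j$, and distinct points of the same $Z_j$ are more than $20$ apart.
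\end{lemma}

\begin{proof}
The action of $G$ is free on $C$ and proper on $E\times C$. So each point of $E\times C$ lies in a piece whose orbit meets every $E\times\{c\}$ in points more than 20 apart. By cocompactness we can choose finitely many such pieces $\{e_i\}\times T_i$ for which the orbits of the sets $B(e_i,1)\times T_i$ cover $E\times C$.

Treat these orbits in turn. Keep a point of the $i$th orbit if it is at distance at least 1 from all the points already kept in its copy of $E$. Put it in $Z_j$, where $j$ is the least index not already used within distance 20 of it. A 1-separated subset of a closed ball of radius 20 has at most $41^d$ points, so $j\leqslant\nu$. These choices are $G$-invariant and locally constant along each piece, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Denjoy laminations embed by Proposition \ref{model}. For the converse we continue with the notation above.

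Put $\theta=1/(3\nu)$ and $r_j=4-3j\theta$, so that $3\leqslant r_j\leqslant4$ for $0\leqslant j\leqslant\nu$. Choose $0<\eps_\nu<\theta$. Then choose $\eps_j\leqslant\eps_{j+1}/2$ in decreasing order of $j$, so that the uniform version of Theorem \ref{EK} holds for $\theta$, with $\eps=\eps_{j+1}/2$ and $\delta=2\eps_j$. Rescale $E$ so that Lemma \ref{charts} holds with $\eps=\eps_0$, and only then choose the sets $Z_j$.

Let $Z^j(c)\subset E$ be the fibre of $Z_1\cup\dots\cup Z_j$ over $c$, and define the open set
$$V_j=\{z\in\wOm:\dist(Fz,Z^j(Dz))<r_j\}.$$
Thus $V_0=\emptyset$ and $V_\nu=\wOm$. We construct inductively continuous equivariant maps $H_j\colon V_j\to E$ that are injective on each $V_j\cap L_c$ and satisfy $|H_j-F|<\eps_j$.

Suppose $H_j$ is given. Write $Z_{j+1}$ as the disjoint union of the translates of finitely many pieces $\{e\}\times T$. Take them so small that each has a chart $\psi$ as in Lemma \ref{charts}, and that $Z^j(c)\cap B(e,20)$ is independent of $c\in T$. For such a piece put
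$$A=\{x\in\bar B(e,6):\dist(x,Z^j(c))\leqslant r_j-2\theta\},$$
and let $O$ be the open $\theta$-neighbourhood of $A$. These sets do not depend on $c\in T$.

Since $\eps_0<\theta$, we have $\psi(O\times T)\subset V_j$. The maps $u_c(x)=H_j\psi(x,c)$ are embeddings of $O$, by invariance of domain. They lie within $2\eps_j$ of the inclusion and depend continuously on $c$. Let $\bar u_c$ be the homeomorphisms given by Theorem \ref{EK}; if $A$ is empty, take the identity. Define
$$H'(\psi(x,c))=\bar u_c(x).$$
Then $H'$ is injective on each fibre of $D$, and $|H'-F|<\eps_{j+1}$.

Suppose that $Dz=c\in T$, that $Fz\in B(e,5)$ and that $\dist(Fz,Z^j(c))<r_{j+1}$. Then $z=\psi(x,c)$ with $|x-Fz|<\theta$, so $x\in A$. Hence
\begin{equation}\label{agree}
H'(z)=H_j(z).
\end{equation}
Extend $H'$ equivariantly to the translates of each piece. There is no conflict, because points of $Z_{j+1}$ in one leaf are more than 20 apart. Define $H_{j+1}(z)$ to be $H'(z)$ if $Fz$ is within $r_{j+1}$ of a point of $Z_{j+1}$ over $Dz$, and to be $H_j(z)$ if $\dist(Fz,Z^j(Dz))<r_{j+1}$. These two open sets cover $V_{j+1}$, and by (\ref{agree}) the definitions agree on their overlap.

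To check injectivity, let $z,z'\in V_{j+1}\cap L_c$ have the same image. Then $|Fz-Fz'|<2\eps_{j+1}<1$. If neither point lies in the first open set, then $z=z'$ by the injectivity of $H_j$. Otherwise both $Fz$ and $Fz'$ lie in $B(e,5)$ for some $(e,c)\in Z_{j+1}$. On that part of $V_{j+1}\cap L_c$ we have $H_{j+1}=H'$, by (\ref{agree}), so again $z=z'$. This completes the induction.

The restriction of $H_\nu$ to $L_c$ is injective, hence open. It is proper, being at bounded distance from $F_c$. So it is a homeomorphism onto $E$. Therefore $(H_\nu,D)\colon\wOm\to E\times C$ is a continuous equivariant bijection. It descends to a continuous bijection $\Om\to(E\times C)/G$ of compact Hausdorff spaces, which is a homeomorphism.
\end{proof}

Corollary \ref{shape} now follows from Proposition \ref{model}(2), since a stable space has finite mod 2 cohomology.

\begin{remark}
Neither hypothesis of Theorem \ref{main} can be dropped. For $d=1$ there are attractors that occur only in surfaces of higher genus; see \cite[Section 5]{CH}. The product of a Denjoy lamination with $S^2$ embeds in codimension one, and its leaves are simply connected with one end, but it is not a Denjoy lamination. Also, the laminations $\Lambda(\Gamma,S)$ with $S/\Gamma$ infinite show that the finiteness condition in Corollary \ref{shape} is not automatic.
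\end{remark}

\section{Tiling spaces and attractors}

\subsection{Embedding tiling spaces}

As in \cite{CH}, our tilings have finitely many polyhedral, possibly labelled, prototiles up to translation, meeting full face to full face. We pass freely between point patterns and their Voronoi tilings, labelled so as to record the points. If $P$ is aperiodic and repetitive, then $\Om_P$ is a minimal matchbox manifold whose leaves are the orbits of a free $\R^d$-action.

A \emph{projection scheme of internal dimension one} consists of a lattice $\{(\gamma^\sharp,\gamma):\gamma\in\Gamma\}\subset E\times\R$ on which both projections are injective, together with a window. We take the window $\mathcal W\subset\R$ to be a finite disjoint union of compact intervals of positive length. The following description of its tiling space is known \cite[Chapter III]{FHK}. We include the argument because it is used again below.

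\begin{lemma}\label{projection}
The tiling space of such a scheme is $\Lambda(\Gamma,\partial\mathcal W+\Gamma)$. Every $\Lambda(\Gamma,S)$ with $S/\Gamma$ finite arises in this way.
\end{lemma}

\begin{proof}
Let $C$ be the line doubled along $\partial\mathcal W+\Gamma$. Let $\hat{\mathcal W}\subset C$ be the closure of $\pi^{-1}(\operatorname{int}\mathcal W)$, which is compact and open. Put
$$Y(e,c)=\{e+\gamma^\sharp:\gamma c\in\hat{\mathcal W}\}.$$
This defines a continuous, translation equivariant map from $\Lambda$ onto the space of projection patterns.

The translates of $\hat{\mathcal W}$ separate the points of $C$. For two points with different images in $\R$, this follows from the density of $\Gamma$. For two points with the same image, translate that image into $\partial\mathcal W$. Now $Y(e,c)$ determines $e$ modulo $\Gamma^\sharp$, and for a given $e$ it determines $\{\gamma:\gamma c\in\hat{\mathcal W}\}$, and hence $c$. So the map is a homeomorphism.

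For the last assertion choose $\sharp$ injective. For each coset in $S$, choose an interval with both ends in that coset, making these intervals disjoint.
\end{proof}

\begin{prop}\label{finite}
A Denjoy lamination $\Lambda$ of dimension $d\geqslant2$ that is homeomorphic to a tiling space is orientable, and its number $k$ is finite.
\end{prop}

\begin{proof}
By Sadun and Williams \cite{SW}, we may identify $\Lambda$ with the suspension of a $\Z^d$-subshift. Write $\xi+x$ for the resulting $\R^d$-action, which is free because the leaves are contractible, and $p\colon\Lambda\to\TT^d$ for the bundle projection. No non-zero multiple of a coordinate of $p$ lifts to a real-valued function, since a lift would be unbounded along orbits. So $\cH^1(\Lambda;\Q)\ne0$, and $\Lambda$ is orientable by Proposition \ref{model}(3).

Suppose $k=\infty$. For a gap with ends $c$ and $c'$, define $j,j'\colon E\to\Lambda$ by $j(e)=[e,c]$ and $j'(e)=[e,c']$. Fix a compact set $E_1\times C_1$ whose translates cover $E\times C$. For any $\eps>0$, only finitely many gaps of length at least $\eps$ have an end in $C_1$. Choosing our gap outside their orbits, and using uniform continuity, we can make $j$ and $j'$ as uniformly close as we wish.

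There is then a small continuous $s\colon E\to\R^d$ with $p(j'(e)+s(e))=p(j(e))$. Write $j(e)=j(0)+x(e)$, where $x\colon E\to\R^d$ is continuous and onto. The map $e\mapsto j'(e)+s(e)-x(e)$ takes values in one fibre of $p$, so it is a constant, $\xi$ say. Thus $\xi$ and $j(0)$ lie in the same fibre, and $\xi+x$ is close to $j(0)+x$ for all $x\in\R^d$. Subshifts are expansive, so $\xi=j(0)$.

It follows that $c$ and $c'$ lie on the same leaf, so $c'=\gamma c$ for some $\gamma\in\Gamma$. But $\gamma=\pi(c')-\pi(c)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tilings}]
If $\Om=\Om_P$ embeds in $M$, then by Theorem \ref{main}, Proposition \ref{finite} and minimality it is homeomorphic to some $\Lambda(\Gamma,S)$ with $S/\Gamma$ finite. Lemma \ref{projection} and Proposition \ref{model}(1) now give both directions of the first assertion.

For the second assertion, note that $\Om$ is co-orientable, since otherwise the group $G$ of Section 3 would contain reflections. Cover $\Om$ by finitely many charts $(W_i,T_i,\sigma_i)$, $i\geqslant1$, from Lemma \ref{order}, with all signs 0. Take them so small that holonomy identifies each $T_i$, preserving order, with a clopen interval of $C$. The transitions are then given by locally constant functions $\gamma_{ji}\colon W_i\cap W_j\cap\Om\to\Gamma$. These form a cocycle representing the bundle $\wOm$.

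For $y\in W_i\setminus\Om$, the set $\{t:\sigma_i(y,t)=1\}$ is a clopen initial segment of $T_i$. Let $I_i(y)$ be the gap of $C$ that divides it from the rest of $T_i$. If the segment is empty or all of $T_i$, take the gap just below or just above $T_i$ respectively. The function $I_i$ is locally constant.

Let $z\in W_i\cap W_j\cap\Om$, and let $J\subset T_i$ be a small clopen interval containing the coordinate of $z$. For $y\notin\Om$ near $z$, the function $\sigma_i(y,\cdot)$ is 1 below $J$ and 0 above $J$. The same holds for $\sigma_j$ and the corresponding interval of $T_j$, and on these two intervals $\sigma_i$ and $\sigma_j$ agree. Hence $I_j(y)=\gamma_{ji}(z)I_i(y)$.

The group $\Gamma$ acts freely on the set of gaps, so there is an equivariant map $\omega$ from this set to $\Gamma$. Put $f_i=\omega\circ I_i$ on $W_i\setminus\Om$, and $f_0=0$ on $W_0=M\setminus\Om$. By the last paragraph, each $f_j-f_i$ extends to a locally constant function on $W_i\cap W_j$, equal to $\gamma_{ji}$ on $\Om$. As $\Om$ is nowhere dense, these extensions form a cocycle on $M$. So the class of $\wOm$ extends over $M$, and the restriction map is onto by Proposition \ref{model}(3).
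\end{proof}

\subsection{Realising tiling spaces as attractors}

A linear map $Q$ is \emph{expanding} if all its eigenvalues have modulus greater than 1. By a \emph{substitution tiling space} we mean the space of an aperiodic, repetitive tiling $P$ that is locally derivable from $QP$ for some expanding $Q$. By Solomyak \cite{So2}, such a tiling is mutually locally derivable with a self-affine tiling, that is, a fixed point of a primitive tile substitution whose expansion is a power of $Q$. By \cite{So1}, this substitution induces a homeomorphism $h$ of the tiling space. After replacing $Q$ by that power, $h(P'+x)=h(P')+Qx$.

Say that a homeomorphism $h$ of a matchbox manifold \emph{expands leaves} if, for some finite cover by boxes, the diameters of the images of the plaques under $h^{-n}$ tend uniformly to 0. The substitution homeomorphism has this property. So does the restriction of a diffeomorphism to an expanding attractor.

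\begin{lemma}\label{field}
Let $\Lambda=\Lambda(\Gamma,S)$ have dimension $d\geqslant2$, with $S/\Gamma$ finite. If $\Lambda$ has a homeomorphism $h$ that expands leaves, then some affine change of coordinate on $\R$ carries $S$ into a real number field of degree $d+1$.
\end{lemma}

\begin{proof}
Principal $\Gamma$-bundles over $\Lambda$ are classified by $\cH^1(\Lambda;\Gamma)$. By Proposition \ref{model}(3) this group is $\Hom(\Gamma,\Gamma)$, and $E\times C$ corresponds to the identity. Hence $h$ lifts to a homeomorphism $\tilde h$ of $E\times C$ with $\tilde h(\gamma z)=(A\gamma)\tilde h(z)$, for some automorphism $A$ of $\Gamma$. The lift permutes the path components, and so induces a homeomorphism $h_C$ of $C$.

If $\gamma_n\to0$ in $\R$ and $\pi(c)\notin S$, then $\gamma_nc\to c$. Therefore
$$A\gamma_n=\pi h_C(\gamma_nc)-\pi h_C(c)\to0.$$
So $A$ is continuous on $\Gamma\subset\R$, and is multiplication by a real number $\lambda$. The continuous function $\pi h_C-\lambda\pi$ is $\Gamma$-invariant, and hence is a constant $b$. Counting points in fibres of $\pi$ gives $\lambda S+b=S$.

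Extend $A$ linearly to $\Gamma\otimes\R=E\times\R$. It preserves $E$ and acts on the quotient by $\lambda$. Put $q(e,c)=(e,\pi(c))$. For each $n$, the function $q\tilde h^{-n}-A^{-n}q$ is $\Gamma$-invariant, and so is bounded.

A segment of length at most 1 in some $E\times\{c\}$ splits into a bounded number of paths, each projecting into a plaque of the given cover. So there is an $n$ for which $q\tilde h^{-n}$ maps every such segment to a set of diameter at most $1/2$. Subdividing long segments gives $|A^{-n}w|\leqslant|w|/2+O(1)$ for $w\in E$. Hence $\|A^{-n}|_E\|\leqslant1/2$, and $A|_E$ is expanding.

As $\det A=\pm1$, we have $|\lambda|<1$. Every non-constant monic integer factor of the characteristic polynomial of $A$ has constant term $\pm1$, so it must have $\lambda$ as a root. That root is simple, so the polynomial is irreducible. Thus $\KK=\Q(\lambda)$ has degree $d+1$, and $\Q\Gamma=a\KK$ for any non-zero $a\in\Gamma$.

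Finally, some power of $t\mapsto\lambda t+b$, the $l$th say, fixes every element of the finite set $S/\Gamma$. Then $(\lambda^l-1)(s-s')\in\Gamma$ for all $s,s'\in S$. So $a^{-1}(S-s')\subset\KK$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{attractors}]
Under either (1) or (2), the space $\Om_P$ embeds in codimension one and has a homeomorphism that expands leaves. By Theorem \ref{tilings} and Lemma \ref{projection}, it is some $\Lambda(\Gamma,S)$ with $S/\Gamma$ finite. Lemma \ref{field} then gives (3).

Now assume (3), with $S\subset\KK$. After a translation we have $0\in S$. Let $\mathcal O$ be the ring of integers of $\KK$, and choose $n$ with $n\mathcal O\subset\Gamma\subset S\subset n^{-1}\mathcal O$. By Dirichlet's unit theorem there is a unit $\lambda\in(0,1)$ of $\mathcal O$ whose images under the other $d$ embeddings of $\KK$ have modulus greater than 1. Replacing it by a power, we may suppose that $\lambda\equiv1$ modulo $n^2\mathcal O$. Then $(\lambda-1)S\subset\Gamma$, and it follows that $\lambda\Gamma=\Gamma$ and $\lambda S=S$.

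Let $A$ be the automorphism of $\Gamma\otimes\R$ given by multiplication by $\lambda$, and take $\sharp$ to be the projection along its $\lambda$-eigenline. This line is irrational, so $\sharp$ is injective. On $E\times\R$ we have $A=Q\oplus\lambda$ with $Q$ expanding.

The elements of $S\subset\Gamma\otimes\Q$ define finitely many fixed points of the hyperbolic automorphism $A$ of the torus $(E\times\R)/\Gamma$. Their unstable leaves are the images of the sets $E\times\{s\}$, $s\in S$. Smale's derived from Anosov construction \cite{Sm,Pl} turns these fixed points into sources, and produces a diffeomorphism with a codimension one expanding attractor. This diffeomorphism is semiconjugate to $A$ by a map that is monotone along the stable lines, and that collapses a non-trivial interval precisely over each point of the chosen unstable leaves. The attractor is what remains when the interiors of these intervals are removed. It is therefore $\Lambda(\Gamma,S)$, which proves (1).

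For (2) we argue as in \cite{HKW}. Use the window and the patterns $Y$ of Lemma \ref{projection}. Multiplication by $\lambda$ lifts to an increasing homeomorphism of $C$, and we have
$$Y(Qe,\lambda c)=Q\,\{e+\gamma^\sharp:\gamma c\in\lambda^{-1}\hat{\mathcal W}\}.$$
The translates of $\hat{\mathcal W}$ cover $C$ and separate its points. So the compact open set $\lambda^{-1}\hat{\mathcal W}$ is obtained from finitely many of them by unions, intersections and differences. Performing the same operations on translates of $Y(e,c)$ shows that $Y(Qe,\lambda c)$ is locally derivable from $QY(e,c)$. Take $e=0$ and $\pi(c)=0$, so that $\lambda c=c$. We obtain a pattern $Y$ that is locally derivable from $QY$ and has tiling space $\Lambda(\Gamma,S)$. This proves (2).
\end{proof}

\begin{remark}
Every $\Lambda(\Gamma,S)$ embeds in every connected sum $\TT^{d+1}\#M'$, since it misses a ball in the torus. Theorem \ref{tilings} gives a homological converse. We have not shown that a manifold containing a wildly embedded tiling space in codimension one must have a torus summand. The question raised in \cite{CH} of which manifolds carry a given tiling space in higher codimension is also not addressed here.
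\end{remark}

\end{document}
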